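# Regev's conjecture on codimension growth holds for all PI-algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the codimensions of every non-nilpotent associative PI-algebra in characteristic zero satisfy $c_n\sim Cn^td^n$. This was known for algebras with a unit. We also obtain a complete asymptotic expansion, the arithmetic form of its coefficients, and a linear recurrence with polynomial coefficients. The same results hold for graded, central and proper central codimensions.

## 1. Introduction

Let $A$ be an associative PI-algebra over a field of characteristic zero, not necessarily unital. Let $P_n$ be the space of multilinear polynomials in $n$ variables, and put $c_n(A)=\dim P_n/(P_n\cap \mathrm{Id}(A))$. Regev conjectured that, unless $A$ is nilpotent,
$$c_n(A)\sim C\,n^t d^n,\qquad C>0,\quad t\in\tfrac12\mathbb Z,\quad d\in\mathbb Z_{>0}. \tag{1}$$

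### Previous results

* Giambruno and Zaicev [GZ1] proved that $d=\lim c_n(A)^{1/n}$ exists and is an integer.
* Berele and Regev [BR] proved (1) for unital algebras satisfying a Capelli identity. Berele [Be] extended this to all unital algebras.
* Without a unit, these works and [GZ2] give $C_1n^td^n\le c_n(A)\le C_2n^td^n$. For finitely generated algebras, $t$ was computed in [AJK]. The existence of $C$ remained open; see [CIV] for a recent account.
* For algebras graded by a finite group, Shpigelman [Sh] proved such two-sided bounds in the finitely generated case, and (1) in the finitely generated unital case.
* Let $c_n^z(A)$ be the codimension of the central polynomials in $P_n$, and let $\delta_n(A)=c_n(A)-c_n^z(A)$. Regev [R3] proposed the analogue of (1) for $\delta_n$, and the convergence of $c_n^z/c_n$. Berele and Regev settled the case of matrix algebras, and Giambruno and Zaicev proved that the exponents exist. Cota and Veiga [CV], who survey this history, settled the case of polynomial growth.

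### New results

A sequence is *P-recursive* if it satisfies a nontrivial linear recurrence with polynomial coefficients. We say that $(c_n)$ has **Regev type** if it is P-recursive and either is eventually zero or satisfies, for every $k\ge 1$,
$$c_n=n^td^n\Big(\sum_{j<k}C_j\,n^{-j/2}+O(n^{-k/2})\Big).$$
Here $d\in\mathbb Z_{>0}$, $t\in\frac12\mathbb Z$ and $C_0>0$. We also require each $C_j$ to be a rational linear combination of numbers
$$\sqrt b\;\pi^{-\rho/2},\qquad b\in\mathbb Z_{>0},\quad \rho\in\mathbb Z,\quad 0\le\rho<d,\quad \rho\equiv 2t-j\pmod 2 .$$

For a finite group $G$ with identity $e$, let $\mathcal F_G$ be the free non-unital algebra on variables $x_{g,i}$, where $g\in G$ and $i\ge1$. We call the $G$-degree the *colour*. All substitutions preserve colours.

A *T-space* is a subspace stable under substitutions. A *T-ideal* is a graded ideal that is a T-space. It is *PI* if the quotient algebra satisfies an ordinary identity. For T-spaces $U\subseteq U'$, let $c_n(U'/U)$ be the dimension of the multilinear part of $U'/U$ in $n$ variables, summed over the $|G|^n$ colourings of these variables.

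**Theorem 1.** *Let $U\subseteq U'$ be T-ideals of $\mathcal F_G$, with $U$ PI. Then $c_n(U'/U)$ has Regev type.*

**Theorem 2.** *Let $G=1$, and let $U\subseteq U'$ be T-spaces containing a nonzero T-ideal. Then $c_n(U'/U)$ has Regev type.*

**Corollary.** *Regev's conjecture (1) holds for every non-nilpotent PI-algebra $A$, and for its graded codimensions under any grading by a finite group. The sequences $c_n^z(A)$ and $\delta_n(A)$ have Regev type, and $c_n^z(A)/c_n(A)$ converges.*

Indeed, the codimensions of a non-nilpotent algebra never vanish, and the central polynomials form a T-space containing $\mathrm{Id}(A)$. A bounded ratio of two sequences of the form (1) converges.

### Method

We use the central mechanism of Kemer theory [Ke], in the form given by Sviridova [S1]. A minimal finite-dimensional algebra has *exact* polynomials. These have alternating consequences, which absorb multiplication by traces. Sviridova uses this to prove representability for algebras with involution. Belov [Bel] and Procesi [Pr] used trace absorption to filter relatively free algebras.

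We strengthen absorption from traces to all invariants of $\mathrm{Aut}(S)$, where $S$ is the semisimple part. This expresses $c_n$ exactly as a finite sum of integrals over compact groups. Every automorphism fixes $1_S$, even when $A$ has no unit, and this fixed vector excludes oscillating terms.

The use of hook Schur functions follows Berele [Be]. Related integral formulas appear in [SS].

## 2. Conventions and quoted results

T-spaces are determined by their multilinear parts, so the data in both theorems are defined over a countable field. We embed that field in $\mathbb C$ and extend scalars, which changes no codimension. From now on we work over $\mathbb C$.

Let $H$ be a finite group. For a space $V$ of $H$-coloured polynomials, or of functions of the variables, $V_m$ denotes the part involving only the $x_{h,i}$ with $i\le m$. We use the following results.

**(Q1)** [AB]; see also [Ke, S2]. PI T-ideals of $\mathcal F_H$ satisfy the ascending chain condition. A finitely generated $H$-graded PI-algebra has the same graded identities as some graded algebra of finite dimension over an extension field.

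**(Q2)** [BSZ]; see also [AB]. A finite-dimensional graded algebra over an algebraically closed field of characteristic zero is $S\oplus J$, where the radical $J$ is graded and $S$ is a graded semisimple subalgebra. The algebra $S$ is a product of graded-simple algebras. These are matrix algebras over twisted group algebras of subgroups of $H$, so they are defined over $\overline{\mathbb Q}$.

**(Q3)** [AR, R1]. The partitions in the cocharacters of a PI-algebra have bounded *rank*, meaning the side of the Durfee square. A tensor product of PI-algebras is PI.

**(Q4)** [Ma, PT]. Let $HS_\lambda(x;y)=\sum c^\lambda_{\mu,\nu'}s_\mu(x)s_\nu(y)$ be the hook Schur function in $k+k$ variables, and let $\mathrm V$ be the Vandermonde product. The Sergeev–Pragacz formula states that
$$HS_\lambda\,\mathrm V(x)\mathrm V(y)=\sum_{w\in\mathfrak S_k\times\mathfrak S_k}\mathrm{sgn}(w)\,w\Big(\prod_{i\le k}(x_iy_i)^{k-i}\prod_{(i,j)\in\lambda}(x_i+y_j)\Big),$$
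where $x_i=y_i=0$ for $i>k$. If $\lambda=(a\mid b)$ in Frobenius notation, the degree $f^\lambda$ of the corresponding irreducible character satisfies
$$\frac{f^\lambda}{|\lambda|!}=\det\frac1{a_i!\,b_j!\,(a_i+b_j+1)}=\frac{\mathrm V(a)\mathrm V(b)}{\prod_i a_i!\,b_i!\,\prod_{i,j}(a_i+b_j+1)}. \tag{2}$$

**(Q5)** [Li]. D-finite power series are closed under sums, products, Hadamard products and identification of variables.

Call a T-ideal *representable* if it is the ideal of identities of a graded algebra of finite dimension $D$ over an extension field. Every larger T-ideal $I_1$ is then representable too. Indeed, only partitions with at most $D$ rows occur in the quotient, so larger T-ideals are determined by their parts in $D$ variables of each colour. Hence $I_1=\mathrm{Id}((\mathcal F_H/I_1)_D)$, and (Q1) applies.

## 3. Absorption of invariants

### 3.1 Semisimple algebras

Let $S=S^{(1)}\times\dots\times S^{(q)}\neq0$ be an $H$-graded semisimple algebra of dimension $d$. The factors $S^{(k)}$ are graded-simple, with units $\varepsilon_k$. Put $d_h=\dim S_h$.

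The trace $\tau$ of the left regular representation vanishes on $S_h$ for $h\ne e$, and the form $\tau(ab)$ is nondegenerate. Fix a homogeneous basis $b_1,\dots,b_d$ adapted to the factors. Its dual basis $b^1,\dots,b^d$ is also homogeneous.

Let $\Gamma$ be the group of graded automorphisms of $S$. Every derivation of $S$ is inner, and a colour-preserving derivation $\mathrm{ad}\,a$ equals $\mathrm{ad}\,a_e$. So $\Gamma^\circ$ consists of the conjugations by units of $S_e$. The algebra $S_e$ is semisimple because $\tau$ is nondegenerate on it. Thus $\Gamma$ is reductive, and $\dim\Gamma<d$.

Let $\mathcal O$ be the ring of polynomial functions of the variables $x_{h,i}\in S_h$. Put $\Lambda=\mathcal O^\Gamma$. Let $T\subseteq\Lambda$ be the unital subalgebra generated by the traces $\tau(w)$ of monomials.

A *frame* is a tuple $z=(z_1,\dots,z_d)$ of distinct variables, with $z_i$ of the same colour as $b_i$. Put
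$$\Delta(z)=\det\big(\tau(z_iz_j)\big)\in T.$$
Up to a nonzero constant, this is the square of the determinant of $z$ in the basis $(b_i)$.

**Lemma 3.** *There is an $N$ such that $\Delta(z)^N\Lambda\subseteq T$.*

*Proof.* Take $m=2d$, with $z$ among the first $d$ variables of each colour.

We first show that $\Lambda_m$ is finite over $T_m$. Let $a$ be a point at which all $\tau(w)$ vanish, and let $\mathcal N$ be the graded subalgebra generated by its entries. Then $\tau(\mathcal N)=0$, so $\mathcal N$ is nil, and hence nilpotent.

Every graded right ideal of $S$ is generated by an idempotent in $S_e$: take the colour-$e$ component of any idempotent generator. Thus there are orthogonal idempotents $u_j\in S_e$ with sum $1$ and $\mathcal N^iS=\bigoplus_{j\ge i}u_jS$. Conjugation by $\sum\zeta^ju_j$ sends $a$ to $0$ as $\zeta\to0$. So the traces define the null cone, and Hilbert's criterion gives finiteness.

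On the open set $\Delta(z)\ne0$, the frame is a basis of $S$. By Cramer's rule, its structure constants and the coordinates of the other variables in this basis lie in $T_m[1/\Delta]$. These functions identify $\mathrm{Spec}\,\Lambda_m[1/\Delta]$ with the product of an affine space and the $\prod_h GL(S_h)$-orbit of the multiplication of $S$, since the stabilizer of that multiplication is $\Gamma$.

Orbits are locally closed. Hence
$$\mathrm{Spec}\,\Lambda_m[1/\Delta]\to\mathrm{Spec}\,T_m[1/\Delta]$$
is an immersion. It is also finite, so it is a closed immersion, and the two rings coincide. By finiteness, $\Delta^N\Lambda_m\subseteq T_m$ for some $N$.

Finally, by the Cauchy formula, $\Lambda$ is spanned by linear substitution instances of invariants involving only $d$ variables of each colour. Choose those variables disjoint from $z$, and substitute while keeping $z$ fixed. ∎

### 3.2 Exact polynomials

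Fix a representable T-ideal $I$. Let $S$ be a graded semisimple algebra satisfying $I$, possibly zero, and let $s\ge0$. Let $Y$ contain $s+1$ variables of each colour, and let $D$ be the free product of $S$ with the free algebra on $Y$. As in [S1], put
$$B(S,s)=D\big/\big(I(D)+(Y)^{s+1}\big)=S\oplus J,$$
where $I(D)$ is the ideal of values of $I$.

This algebra is finite-dimensional, it satisfies $I$, and $J^{s+1}=0$. The ideal $I(D)$ is homogeneous in each variable of $Y$. The group $\Gamma$ acts on $B(S,s)$, fixing $Y$.

Suppose another graded algebra satisfies $I$ and is spanned, over some extension field, by $S$ and a graded ideal whose $(s+1)$-st power is zero. Then it satisfies all identities of $B(S,s)$. Indeed, a multilinear substitution with more than $s$ entries in that ideal gives zero. Any other substitution from $S$ and the ideal lies in a homomorphic image of $B(S,s)$.

By (Q2), $I$ is therefore the ideal of identities of some $B(S,s)$.

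Call a multilinear polynomial *exact* for $B(S,s)$ if each of its nonzero evaluations on $J\cup S^{(1)}\cup\dots\cup S^{(q)}$ has exactly $s$ entries in $J$ and at least one entry in each $S^{(k)}$.

**Lemma 4.** *Let $I\subsetneq I'$ be T-ideals, with $I$ representable. There are an algebra $B=B(S,s)$ and a nonzero T-ideal $L^*\subseteq I'/I$ such that $L^*$ embeds in $\mathcal F_H/\mathrm{Id}(B)$ and its multilinear elements are exact.*

*Proof.* Consider the finite families of algebras $B_i=B(S_i,s_i)$ satisfying
$$I'\cap\bigcap_i\mathrm{Id}(B_i)=I.$$
Order the pairs $(\dim S_i,s_i)$ lexicographically. Choose a family that is minimal in the induced well-founded order on multisets. It is nonempty; let $B=B(S,s)$ be a member.

Replace $B$ by all the algebras $B(S/S^{(k)},s)$ and, if $s>0$, by $B(S,s-1)$. By minimality, the elements of $I'/I$ that vanish on the new family form a nonzero T-ideal $L^*$. No nonzero element of $L^*$ vanishes on $B$.

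A multilinear $f\in L^*$ vanishes on $\prod_{l\ne k}S^{(l)}\oplus J$ for each $k$. Now take a substitution with $j<s$ radical entries. In the algebra $D$ defining $B(S,s-1)$, replace those entries by distinct variables of $Y$. The value has $Y$-degree $j$ and lies in $I(D)+(Y)^s$, so it lies in $I(D)$. Hence the original value is zero. ∎

We regard elements of $L^*$ as $B$-valued polynomial functions of variables ranging over $B$. Through $B\to S$, we can multiply such functions by elements of $\mathcal O$. This multiplication has no torsion.

### 3.3 Kemer's alternation

**Lemma 5.** *If $S\ne0$, there is a nonzero $f'\in L^*$ with $Tf'\subseteq L^*$.*

*Proof.* **Coordinate functions.** For $a\in S^{(k)}_e$, the element $\sum_{b_l\in S^{(k)}}b_lab^l$ is central and has colour $e$. So it is a multiple of $\varepsilon_k$. Its trace is the trace of right multiplication by $a$, which is $\tau(a)$. For $b_i\in S^{(k)}$, define
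$$\ell_i(x)=\dim S^{(k)}\sum_{b_l\in S^{(k)}}b_l\,b^i\,x\,b^l .$$
Then $\ell_i(b_j)=\delta_{ij}\varepsilon_k$ whenever $b_j$ has the colour of $b_i$.

Take disjoint frames $z^{(0)},\dots,z^{(s)}$ of new variables, and put
$$p_k=\prod_{j=0}^s\ \prod_{b_i\in S^{(k)}}\ell_i\big(z^{(j)}_i\big).$$
These expressions have colour $e$.

**Attaching the $p_k$.** Put $\varepsilon_0=1-\sum_k\varepsilon_k$, with a unit adjoined to $B$. Choose a multilinear $f(y_1,\dots,y_n)\in L^*$ and a nonzero value $f(a)$. We may take $a_1,\dots,a_s$ in Peirce components $\varepsilon_kJ\varepsilon_l$, and the remaining $a_i$ in the factors $S^{(k)}$. Call an entry in $\varepsilon_kJ\varepsilon_l$ with $k\ne l$ a *bridge*, with ends $k$ and $l$.

By exactness, every factor occurs among the entries. There are two cases.

* If there is no bridge, a nonzero monomial shows that $q=1$ and $f(a)=\varepsilon_1f(a)$. Replace $f$ by $p_1f$.
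* If there is a bridge, every $k\ge1$ is an end of one. To see this, start at an entry from $S^{(k)}$ in a nonzero monomial and move to the nearest bridge. For each $k$, choose such a bridge $a_j$, and multiply the $j$-th argument of $f$ by $p_k$ on the corresponding side.

**Alternating.** Put $Z_0=z^{(0)}$ and $Z_j=z^{(j)}\cup\{y_j\}$ for $1\le j\le s$. Alternate over the colour-preserving permutations of each $Z_j$. Evaluate at $z^{(j)}_i=b_i$ and $y_i=a_i$.

A term that moves a bridge into some $p_k$ vanishes, because every $\ell_i$ kills bridges. A term that fixes the bridges but moves another radical entry leaves fewer than $s$ radical arguments in $f$, so it vanishes by exactness. Among the remaining terms, only the identity permutation survives, by the formula for $\ell_i(b_j)$. The total value is therefore $f(a)$.

Expand, and replace the coefficients from $S$ by distinct new variables. This writes $f(a)$ as a sum of values of multilinear consequences of $f$, each alternating in $Z_0,\dots,Z_s$. Let $f'$ be any nonzero one.

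**Absorbing.** For $j\ge1$, the set $Z_j$ contains $d_h+1$ variables of some colour $h$. A nonzero evaluation of $f'$ on $S\cup J$ must therefore have a radical entry in each of $Z_1,\dots,Z_s$. So $f'$ depends on all the other variables only modulo $J$.

As a function of $Z_0$, the polynomial $f'$ is then a multiple of the determinant. This gives the Razmyslov–Zubrilin identity
$$\sum_{z\in Z_0}f'|_{z\mapsto wz}=\tau(w)\,f'$$
for every monomial $w$ of colour $e$ in new variables. Substituting in this identity shows that the T-space generated by $f'$ is a $T$-module. ∎

### 3.4 Layers

Put
$$L=\{u\in L^*:\Lambda u\subseteq L^*\},$$
with the convention $\Lambda=\mathbb C$ when $S=0$. We call $L$ a **layer of type $S$**. It is a graded ideal and a torsion-free $\Lambda$-module. It is nonzero: if $S\neq0$, it contains $\Delta^Nf'$ by Lemmas 3 and 5.

It is also a T-ideal. Given $u\in L$, a substitution $\phi$ and $c\in\Lambda$, write a copy $c'$ of $c$ in variables not occurring in $u$. Then $c\,\phi(u)$ is a substitution instance of $c'u\in L^*$.

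Finally, **each $L_m$ is finitely generated over $\Lambda_m$**. Its elements are $\Gamma$-equivariant and have degree at most $s$ in the radical coordinates. Hence $L_m\subseteq(\mathcal O_m\otimes W)^\Gamma$ for a finite-dimensional $\Gamma$-module $W$, and Hilbert's finiteness theorem applies.

## 4. The filtration

Fix a PI T-ideal $I_0\subseteq\mathcal F_G$ and T-spaces $I_0\subseteq U\subseteq U'$. The multilinear part of $U'/U$ with $n_g$ variables of colour $g$ is a module over $\prod_g\mathfrak S_{n_g}$. Let $m_{\boldsymbol\lambda}$ be the multiplicity of the irreducible module indexed by $\boldsymbol\lambda=(\lambda_g)_{g\in G}$. Then
$$\sum_n c_n\frac{X^n}{n!}=\sum_{\boldsymbol\lambda}m_{\boldsymbol\lambda}\prod_g f^{\lambda_g}\frac{X^{|\lambda_g|}}{|\lambda_g|!}. \tag{3}$$

Each multilinear part of $\mathcal F_G/I_0$ is a quotient of $P_n$ modulo the ordinary identities of this algebra. By (Q3) and the Littlewood–Richardson rule, all partitions occurring in $\mathcal F_G/I_0$ have rank at most some integer $r\ge1$. Fix such an $r$.

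We now use Kemer's Grassmann construction. Put $H=G\times\mathbb Z_2$, and let $E$ be the infinite Grassmann algebra. Define $\widetilde U\subseteq\mathcal F_H$ to consist of the polynomials whose values on $\mathcal F_G\otimes E$ lie in $U\otimes E$. This is a T-space, and a T-ideal if $U$ is one.

For a multilinear $f\in\mathcal F_H$, multiply each monomial by the sign of the order of its odd variables, and then forget the parities. The result lies in $U$ exactly when $f\in\widetilde U$. By Schur–Weyl duality, the character of $\prod_{h\in H}GL_m$ on $(\widetilde U'/\widetilde U)_m$ is therefore
$$\sum_{\boldsymbol\lambda}m_{\boldsymbol\lambda}\prod_gHS_{\lambda_g}(\mathbf x_g;\mathbf y_g), \tag{4}$$
where each $\mathbf x_g$ and $\mathbf y_g$ consists of $m$ commuting variables.

By (Q1) and (Q3), the T-ideal
$$\widehat I=\mathrm{Id}\big((\mathcal F_H/\widetilde I_0)_{r+1}\big)$$
is representable. It contains $\widetilde I_0$ and agrees with it in $r+1$ variables of each colour.

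**Definition.** Let $S$ be graded semisimple, possibly zero, with all $d_h\le r$. A *block of type $S$* is a nonzero finitely generated torsion-free $\Lambda_r$-module with a compatible polynomial action of $\prod_hGL_r$. A polynomial representation is *good* if it has a finite filtration whose factors are blocks.

For the frame formed by the first $d_h$ variables of each colour $h$, the invariant $\Delta$ is a highest weight vector of weight $(2^{d_h})_h$. Let $u\neq0$ be a highest weight vector in a layer or a block. Then
$$\Delta^ju\ne0\quad\text{is a highest weight vector of weight}\quad \mathrm{wt}(u)+\big((2j)^{d_h}\big)_h. \tag{5}$$

Now let $L$ be a layer in $\mathcal F_H/I$, where $I\supseteq\widehat I$. Apply (4) to $\mathcal F_G/I_0$ with $m$ large, and use (5). Some $\lambda_g$ occurring in $\mathcal F_G/I_0$ has $d_{(g,0)}$ rows and $d_{(g,1)}$ columns of length at least $2j$. Taking $2j>r$ shows that all $d_h\le r$. **Thus $L_r$ is either zero or a block.**

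**Proposition 6.** *If $U$ and $U'$ are T-ideals, then $(\widetilde U'/\widetilde U)_r$ is good.*

*Proof.* Start at $\widehat I+\widetilde U$, and repeatedly adjoin a layer contained in $\widehat I+\widetilde U'$, using Section 3. By the ascending chain condition, the process reaches $\widehat I+\widetilde U'$. Restrict this finite chain to $r$ variables of each colour. ∎

## 5. From good modules to codimensions

**Proposition 7.** *Let $m_{\boldsymbol\lambda}$ be non-negative integers, supported on tuples of partitions of rank at most $r$. Suppose that (4), with $m=r$, is the character of a good module. Then the sequence defined by (3) has Regev type.*

Together with Proposition 6, this proves Theorem 1.

### Step 1. Extracting the codimensions

In $k+k$ commuting variables, put
$$\mathcal D_k=\det\frac1{x_i+y_j}=\frac{\mathrm V(x)\mathrm V(y)}{\prod_{i,j}(x_i+y_j)},$$
expanded in the region $|x_i|<|y_j|$. Let $[\,\cdot\,]_+$ delete all monomials that have a negative exponent.

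By (Q4), if $\lambda=(a\mid b)$ has rank $k$, then
$$[HS_\lambda\mathcal D_k]_+=\det(x_i^{a_j})\det(y_i^{b_j}).$$
For any other rank, the left side is zero. If the rank exceeds $k$, then $HS_\lambda=0$. If it is less than $k$, then $\lambda'_k<k$. After division by $\prod(x_i+y_j)$, every term of the Sergeev–Pragacz formula then has negative degree in some $y_j$.

Define linear maps
$$\varphi(x^ay^b)=\prod_{i=1}^k\frac{X^{a_i+b_i+1}}{a_i!\,b_i!\,(a_i+b_i+1)},\qquad \Phi_k(F)=\frac1{k!}\,\varphi\big([F\mathcal D_k]_+\big).$$
Let $\Phi_0$ be the identity on constants. The map $\Phi_k$ preserves degrees. By (2), it sends $HS_\lambda$ to $f^\lambda X^{|\lambda|}/|\lambda|!$ when $\lambda$ has rank $k$, and to zero otherwise.

For $\mathbf k\in\{0,\dots,r\}^G$, obtain $F_{\mathbf k}$ from (4) by setting to zero all but the first $k_g$ variables of $\mathbf x_g$ and of $\mathbf y_g$. Then
$$\sum_nc_n\frac{X^n}{n!}=\sum_{\mathbf k}\Big(\bigotimes_g\Phi_{k_g}\Big)(F_{\mathbf k}). \tag{6}$$

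### Step 2. The recurrence

By the Hilbert–Serre theorem, the character of a block is a rational function. So is each $F_{\mathbf k}$. For one pair of variables,
$$\Big[\frac{F}{x+y}\Big]_+=\frac{F(x,y)-F(x,-x)}{x+y}.$$
Expanding the determinant shows that $F\mapsto[F\mathcal D_k]_+$ preserves rational power series.

The map $\varphi$ takes the Hadamard product with the D-finite series
$$\prod_i\frac{\exp(x_i+y_i)-1}{x_i+y_i},$$
sets all variables equal to $X$, and multiplies by $X^k$. By (Q5), the series (6) is D-finite. Hence $(c_n)$ is P-recursive.

### Step 3. A residue computation

Let $Q$ be a monomial, and let $\alpha=(\alpha_u)$ and $\beta=(\beta_v)$ be finite lists of complex numbers. Put
$$\Psi=\Phi_k\left(\frac{Q(x,y)}{\prod_{i,u}(1-\alpha_ux_i)\prod_{j,v}(1-\beta_vy_j)}\right).$$
Let $\Omega$ be the set of linear forms
$$\omega=\sum_u\delta_u\alpha_u+\sum_v\delta'_v\beta_v,\qquad \delta_u\in\{0,1\},\quad\delta'_v\in\{-1,0,1\}. \tag{7}$$

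**Claim.** If the numbers $0,\alpha_u,\pm\beta_v$ are distinct, then
$$\Psi=\sum_{\omega\in\Omega}R_\omega(X)\exp(\omega X),$$
where the $R_\omega$ are polynomials of degree bounded independently of $\alpha$ and $\beta$.

To prove this, put $\xi_i=1/x_i$ and $\eta_j=1/y_j$. Cauchy's formula gives
$$k!\,\Psi=\int_{[0,X]^k}\oint\frac{Q'(\xi,\eta)\,\mathrm V(\xi)\mathrm V(\eta)\,\exp\big(\sum_i w_i(\xi_i+\eta_i)\big)}{\prod_{i,j}(\xi_i+\eta_j)\prod_{i,u}(\xi_i-\alpha_u)\prod_{j,v}(\eta_j-\beta_v)}\,\frac{d\xi\,d\eta}{(2\pi \mathrm i)^{2k}}\,dw.$$
Here $Q'$ is a Laurent monomial. The contours are circles with $|\xi_i|>|\eta_j|>\max(|\alpha_u|,|\beta_v|)$.

Integrate over $\eta$ first. The enclosed poles are at $0$ and at the $\beta_v$, and the latter are simple. Because of $\mathrm V(\eta)$, a nonzero residue uses each $\beta_v$ at most once.

The resulting integrand still has the factor $\mathrm V(\xi)$. In each $\xi_i$, it has a pole of bounded order at $0$ and at most simple poles at the $\alpha_u$ and $-\beta_v$. Again, a nonzero residue uses each nonzero pole at most once.

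Each residue is thus a polynomial in $w$ of bounded degree, multiplied by $\exp\sum_i w_i(\xi_i+\eta_i)$. Integrating over $w$ produces exponents that are sums of subsets of the numbers $\xi_i+\eta_i$. These sums have the form (7), which proves the claim.

### Step 4. An exact integral formula

Let $L$ be a block of type $S$, and let $K$ be a maximal compact subgroup of $\Gamma$. The Reynolds operator gives
$$L=(\mathcal O_r\otimes_{\Lambda_r}L)^\Gamma.$$
The module in parentheses has a finite, multigraded, $\Gamma$-equivariant free resolution over the polynomial ring $\mathcal O_r$. Hence the character of $L$ is a finite integer combination of Molien integrals
$$\int_K\frac{\chi(\gamma)\,Q(\mathbf x,\mathbf y)\,d\gamma}{\prod_{g,i}\det(1-\mathbf x_{g,i}\gamma\mid S_{(g,0)})\,\det(1-\mathbf y_{g,i}\gamma\mid S_{(g,1)})},$$
where $\chi$ is a character of $\Gamma$ and $Q$ is a monomial.

By (6), the sequence $c_n$ is a finite integer combination of sequences
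$$\mathcal J_n=\int_K\chi(\gamma)\,\psi_n(\alpha,\beta)\,d\gamma. \tag{8}$$
Here $\alpha$ and $\beta$ list the eigenvalues of $\gamma$ on the even and odd parts of $S$. The series $\sum\psi_nX^n/n!$ is a product, over $g\in G$, of series $\Psi$ from Step 3.

Each $\psi_n$ belongs to $\mathbb Q[\alpha,\beta]$. By Step 3, there is a $\kappa$ such that, for generic $\alpha$ and $\beta$, the sequence $(\psi_n)$ satisfies the recurrence with characteristic polynomial $\prod_{\omega\in\Omega}(\zeta-\omega)^\kappa$. This recurrence consists of polynomial identities, so it holds for all $\alpha$ and $\beta$. Consequently
$$\psi_n=\frac1{2\pi \mathrm i}\oint\frac{\zeta^n\,R(\zeta,\alpha,\beta)}{\prod_{\omega\in\Omega}(\zeta-\omega)^\kappa}\,d\zeta,\qquad R\in\mathbb Q[\zeta,\alpha,\beta], \tag{9}$$
where the contour encloses all the $\omega$.

### Step 5. Asymptotics of the integrals

If $S=0$, then $\mathcal J_n$ is eventually zero. So let $d=\dim S\ge1$. All eigenvalues have modulus one, and therefore $|\omega|\le d$.

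Every $\gamma$ fixes the even element $1_S$, so **some $\alpha_u$ equals $1$**. Its coefficient in (7) is never $-1$. Thus $|\omega|=d$ forces all $d$ summands of (7) to equal $1$, and in particular $\omega=d$.

Call $\gamma$ *critical* if this happens for some $\omega$. A critical element acts trivially on the even part of $S$, and its square is $1$. It fixes $S_e$ pointwise, so it commutes with $K^\circ$.

If $\gamma$ and $\gamma\gamma'$ are both critical, with $\gamma'\in K^\circ$, then $\gamma'^2=1$. So critical elements are isolated. They form a closed set, which is therefore finite. By (9), the complement of any neighbourhood of this set contributes $O(d_1^n)$ to (8), for some $d_1<d$.

Fix a critical element $\gamma_0$. Choose a maximal torus of $K^\circ$, with coordinates $\theta\in\mathbb R^\rho/2\pi\mathbb Z^\rho$. Then $\rho\le\dim\Gamma<d$. Let $w_1,\dots,w_d\in\mathbb Z^\rho$ be its weights on $S$. They span $\mathbb Q^\rho$. They are symmetric under negation, because the trace form is invariant.

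The eigenvalues of $\gamma_0\exp\theta$ are $\pm\exp(\mathrm i\langle w_l,\theta\rangle)$. Exactly one form $\omega_0\in\Omega$ has modulus $d$ at $\theta=0$. It satisfies
$$\omega_0(\theta)=\sum_l\cos\langle w_l,\theta\rangle=d\exp\big(-\tfrac12\mathfrak q(\theta)+O(|\theta|^4)\big),$$
where $\mathfrak q(\theta)=d^{-1}\sum_l\langle w_l,\theta\rangle^2$ is a positive definite rational quadratic form.

Since $\gamma_0$ commutes with $K^\circ$, the integrand of (8) at $\gamma_0\gamma'$ is a class function of $\gamma'\in K^\circ$. Apply Weyl's integration formula on a small invariant neighbourhood of $1$, and take the residue of (9) at $\omega_0$. Up to an exponentially smaller error, $\gamma_0$ contributes
$$\frac1{(2\pi)^\rho}\sum_{j<\kappa}n^j\int_{\theta\text{ near }0}a_j(\theta)\,\omega_0(\theta)^n\,d\theta .$$

The function $\chi(\gamma_0\exp\theta)$ and the Weyl density are integer Laurent polynomials in the $\exp(\mathrm i\theta_l)$. So each $a_j$ is a rational function of these quantities, defined over $\mathbb Q$ and regular at $\theta=0$. In particular, its Taylor coefficients of even total degree are rational.

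Now apply Laplace's method. Terms of odd degree integrate to zero, and the moments of the normalized Gaussian defined by $\mathfrak q$ are rational. The contribution therefore has a complete asymptotic expansion
$$\frac{d^n}{(2\pi n)^{\rho/2}\sqrt{\det\mathfrak q}}\sum_{j\ge0}r_j\,n^{\kappa-j},\qquad r_j\in\mathbb Q. \tag{10}$$
When $\rho=0$, the determinant is interpreted as $1$.

### Step 6. The expansion is not zero

Now let $d$ be the largest dimension of a type of a block in the filtration. If there are no blocks, or if $d=0$, then $c_n$ is eventually zero.

Otherwise, summing (10) expands $d^{-n}c_n$ in descending half-integer powers of $n$, with coefficients of the required form. It remains to show that these coefficients do not all vanish.

Apply (5) to a block whose type has dimension $d$. By (4), for every $j$ there is a tuple $\boldsymbol\lambda$ with $m_{\boldsymbol\lambda}>0$ and total size $n=2jd+O(1)$. Each $\lambda_g$ has $d_{(g,0)}$ rows and $d_{(g,1)}$ columns of length at least $2j$.

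The first $2j$ boxes of these rows and columns account for all but $O(1)$ boxes. So $d$ of the Frobenius coordinates of $\boldsymbol\lambda$ equal $2j+O(1)$, and the others are bounded. By (2), (3) and Stirling's formula,
$$c_n\ge n^{-O(1)}\frac{n!}{((2j)!)^d}\ge n^{-O(1)}d^n$$
for infinitely many $n$.

Hence the expansion has a nonzero coefficient. The first such coefficient is positive, because $c_n\ge0$. This proves Proposition 7 and Theorem 1. ∎

## 6. T-spaces

A T-space does not allow the outer multiplication $p_1f$ used in Lemma 5. We replace it by multiplication at a marked variable.

Let $G=1$ and $H=\mathbb Z_2$, and keep the notation of Section 4. Add an even variable $x_0$, and let $\Sigma$ denote the part linear in $x_0$. Substitutions, the subscript $r$, and the rings $T$, $\Lambda$ and $\mathcal O$ now refer only to the other variables.

A *marked module* is a subspace of $\Sigma(\mathcal F_H/I)$ that is stable under substitutions and under $x_0\mapsto wx_0$ and $x_0\mapsto x_0w$, for all even monomials $w$.

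**Proposition 8.** *Let $I\supseteq\widehat I$, and let $V\subseteq V'$ be marked modules in $\Sigma(\mathcal F_H/I)$. Then $(V'/V)_r$ is good.*

This implies Theorem 2. Apply it to the images of $\Sigma\widetilde U\subseteq\Sigma\widetilde U'$ modulo $\widehat I$, recalling that $\widehat I$ and $\widetilde I_0$ agree in $r+1$ variables of each colour. The resulting character is (4) for the multilinear parts of $U'/U$ in $x_0,\dots,x_n$, regarded as $\mathfrak S_n$-modules. Their partitions have rank at most $r$. By Proposition 7, $c_{n+1}(U'/U)$ has Regev type, and this property is preserved by shifting $n$.

To prove Proposition 8, let $L$ be a layer in $\mathcal F_H/I$, with algebra $B=B(S,s)$ and $S\ne0$. Put $M=\Sigma L$. View its elements as functions of the unmarked variables with values in $\mathrm{Hom}(B_e,B)$. As in §3.4, $M_r$ is finitely generated over $\Lambda_r$.

Let $\mathrm{res}$ restrict these values to $\mathrm{Hom}(J_e,B)$. For a marked module $V\subseteq M$, put
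$$V^0=V\cap\ker(\mathrm{res}),\qquad V^1=\mathrm{res}(V).$$
Fix $\sigma\in\{0,1\}$. Exactness gives the following property.

**(E)** A multilinear element of $M^\sigma$ vanishes on a substitution from $S\cup J$ unless exactly $s-\sigma$ unmarked entries are radical.

Let $W$ be the span of the values of $V^\sigma$. Let $\overline{V^\sigma}$ consist of the elements of $M^\sigma$ whose values all lie in $W$. This is a $\Lambda$-submodule stable under substitutions, and $M^\sigma/\overline{V^\sigma}$ is torsion-free.

**Lemma 9.** *For $u\in\overline{V^\sigma}$ and any frame $z$, there is a $j$ such that $\Delta(z)^j\Lambda u\subseteq V^\sigma$.*

*Proof.* Put $V_{\rm abs}=\{v\in V^\sigma:Tv\subseteq V^\sigma\}$. It is stable under substitutions, by the renaming argument of §3.4.

**First, $W$ is spanned by values of multilinear elements of $V_{\rm abs}$.** Every element of $W$ is a sum of nonzero maps
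$$x_0\mapsto v(a;\varepsilon_kx_0\varepsilon_l),$$
where $v\in V^\sigma$ is multilinear, and each $a_i$ lies in a factor of $S$ or in a Peirce component of $J$.

Every $i\in\{1,\dots,q\}$ either belongs to $\{k,l\}$ or is an end of a bridge in $a$. Indeed, by exactness a nonzero monomial contains an entry from $S^{(i)}$, and we can move from that entry towards $x_0$. Attach $p_i$ accordingly, either to a bridge or to the marked argument.

Now repeat the construction of Lemma 5 with $s-\sigma$ in place of $s$. Moving a bridge gives zero as before. Moving any other radical entry reduces the number of unmarked radical arguments, so it gives zero by (E). Thus the given map is a sum of values of alternating elements of $V^\sigma$.

By (E), these elements depend on the unmarked variables outside $Z_1\cup\dots\cup Z_{s-\sigma}$ only modulo $J$. So they satisfy the Razmyslov–Zubrilin identity and belong to $V_{\rm abs}$.

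**Second, $u\in\mathcal O'V_{\rm abs}$, where $\mathcal O'=\mathcal O[1/\Delta(z)]$.** We may assume that $u$ is multilinear in variables disjoint from $z$. Let $\mathcal R$ be the $\mathcal O'$-algebra of $B$-valued functions generated by the unmarked variables.

Reduction modulo $J$ maps $\mathcal R$ onto $\mathcal O'\otimes S$, because $z$ becomes a basis. The kernel has zero $(s+1)$-st power. Homogeneous lifts of $b_1,\dots,b_d$ generate a finite-dimensional $\mathbb C$-algebra, since it is a finitely generated extension of $S$ by a nilpotent ideal. So (Q2) gives a graded algebra lifting $\iota:S\to\mathcal R$.

Each variable is an $\mathcal O'$-combination of the $\iota(b_i)$ plus a $J$-valued element of $\mathcal R$. Hence $u$ is an $\mathcal O'$-combination of terms $u(\phi a)$ of the following form. The tuple $a$ consists of elements $b_i$ and at most $s$ distinct variables of $Y$. The homomorphism $\phi:B\to\mathcal R$ extends $\iota$ and sends $Y$ to $J$-valued functions.

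By the first part, $u(a)=\sum_i v_i(c^{(i)})$, with multilinear $v_i\in V_{\rm abs}$ and tuples $c^{(i)}$ in $B$. We claim that the tuples can be chosen so that
$$u(\phi a)=\sum_iv_i(\phi c^{(i)}). \tag{11}$$
We check this pointwise. At each point, $\phi$ is an endomorphism of $B$ inducing the identity modulo $J$.

* If $\sigma=0$, then $u(\phi a;x_0)=u(\phi a;\phi x_0)=\phi(u(a;x_0))$. The same holds for the $v_i$, which proves (11).
* If $\sigma=1$, choose an even $y_0\in Y$ not occurring in $a$. Evaluate at $x_0=y_0$ and take the part of degree one in $y_0$. This gives $u(a;y_0)=\sum_iv_i(c^{(i)};y_0)$ with new tuples $c^{(i)}$ not involving $y_0$. Redefine $\phi(y_0)$ to be an arbitrary element of $J_e$, and apply $\phi$. This proves (11).

The right side of (11) lies in $\mathcal O'V_{\rm abs}$, as required.

Clearing denominators, we get $\Delta(z)^ju\in\mathcal OV_{\rm abs}$. All elements of $M^\sigma$ are $\Gamma$-equivariant, so the Reynolds operator gives $\Delta(z)^ju\in\Lambda V_{\rm abs}$. Lemma 3 now gives $\Delta(z)^{j+N}\Lambda u\subseteq V^\sigma$. ∎

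*Proof of Proposition 8.* Suppose the statement fails. By (Q1), choose $I$ maximal among the T-ideals for which it fails, and let $V\subseteq V'$ be a counterexample. Take a layer $L$ in $\mathcal F_H/I$, and put $M=\Sigma L$.

By maximality, the statement holds for the images of $V$ and $V'$ modulo $M$. So we may assume $V'\subseteq M$. If $S=0$, then $M_r$ is finite-dimensional and its subquotients are good. Hence $S\ne0$.

Let $\mathfrak a\subseteq\Lambda$ be the ideal generated by all substitution instances of $\Delta(z)$. Apply Lemma 9 to finitely many generators of $(\overline{V^\sigma})_r$, using a frame of new variables, and then substitute for that frame. Since $\mathfrak a_r$ is finitely generated,
$$\mathfrak a_r^{\,j}\,(\overline{V^\sigma})_r\subseteq V^\sigma_r\qquad\text{for large }j. \tag{12}$$

The space $\mathfrak a^jL$ is a nonzero T-ideal. Put $M(j)=\Sigma(\mathfrak a^jL)$, where $x_0$ is treated like any other variable in forming this T-ideal. In a product linear in $x_0$, only one factor involves $x_0$. Therefore
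$$M(j)_r\subseteq\mathfrak a_r^{\,j-1}M_r.$$

Apply the Artin–Rees lemma to $(\overline{V^0})_r\subseteq M_r$ and to $(\overline{V^1})_r\subseteq M^1_r$. Together with (12), it gives, for large $j$,
$$\big(V^\sigma\cap M(j)^\sigma\big)_r=\big(\overline{V^\sigma}\cap M(j)^\sigma\big)_r\qquad(\sigma=0,1). \tag{13}$$
The same holds for $V'$.

Now intersect $V$ and $V'$ with the chain of marked modules
$$0\subseteq M(j)^0\subseteq M^0\subseteq M^0+M(j)\subseteq M.$$
Its first and third factors are $M(j)^0$ and $M(j)^1$. By (13), the corresponding factors of $(V'/V)_r$ are $\Lambda_r$-submodules of $(M^\sigma/\overline{V^\sigma})_r$. So they are zero or blocks.

The second and fourth factors are subquotients of $M/M(j)$. The corresponding factors of $(V'/V)_r$ are good, by the maximality of $I$. Thus $(V'/V)_r$ is good, a contradiction. ∎

## 7. The leading constant can be a sum of unlike terms

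For odd $k$, Regev's formula [R2] gives
$$c_n(M_k)\sim C(k)\,n^{-(k^2-1)/2}k^{2n},\qquad C(k)\in\mathbb Q_{>0}\cdot\sqrt k\,\pi^{-(k-1)/2}.$$
Let two T-ideals of unital algebras have exponential codimension series $F_1$ and $F_2$, with constant term $1$. By Formanek's formula (see [BD]), their product has series $F_1+F_2+(X-1)F_1F_2$.

Take $I_1=\mathrm{Id}(M_3)\mathrm{Id}(M_{11})$ and $I_2=\mathrm{Id}(M_7)\mathrm{Id}(M_9)$. Since $3^2+11^2=7^2+9^2=130$, binomial convolution shows that their codimensions are asymptotic to
$$q_1\sqrt{33}\,\pi^{-6}n^{-63}130^n\qquad\text{and}\qquad q_2\sqrt7\,\pi^{-7}n^{-63}130^n,$$
with $q_1,q_2\in\mathbb Q_{>0}$.

Every T-ideal properly containing $I_1$ has exponent less than $130$ [GZ3, Chapter 8]. Moreover $I_2\not\subseteq I_1$, because the prime ideal $\mathrm{Id}(M_{11})$ contains neither factor of $I_2$. So the codimensions of $I_1+I_2$ are negligible, and the leading constant for $I_1\cap I_2$ is
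$$C=q_1\sqrt{33}\,\pi^{-6}+q_2\sqrt7\,\pi^{-7}.$$

Since $\pi$ is transcendental, $C$ lies in no field $\mathbb Q(\sqrt{2\pi},\sqrt b)$ with $b\in\mathbb Z$. Thus the linear combinations in the definition of Regev type are necessary, even for unital algebras.
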